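\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\begin{document}
\title{On the failure of conformal finiteness in dimensions five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a simply connected four-manifold of positive Yamabe constant, a bound on the global conformal invariants controls the curvature of a conformal metric and leaves finitely many homotopy types. We show that both conclusions fail in every higher dimension, even when the Yamabe constant is bounded away from zero.

The substance of the result lies in dimensions five and six. In dimension six we prove that the four-dimensional conclusions on curvature and Betti numbers do hold if the Weyl tensor is confined to a fixed compact piece. Our six-dimensional examples spread the Weyl tensor thinly over a tower of hyperbolic orbifolds which are almost expanders, and whose groups are normally generated by two fixed involutions.
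\end{abstract}

\section{Introduction}

We begin with the objects involved. A {\it global conformal invariant} in dimension $n$ is an integral $\int_M P(g)\,dV_g$ that depends only on the conformal class $[g]$ for every closed $(M^n,g)$. Here $P(g)$ is a linear combination of complete contractions of weight $-n$ in the curvature and its covariant derivatives. Alexakis \cite{A2,Abook} proved the conjecture of Deser and Schwimmer that
\begin{equation}\label{DS}
P(g)=I(g)+\operatorname{div}T(g)+c\cdot\operatorname{Pfaff}(g),
\end{equation}
where $I(g)$ is a pointwise conformal invariant.

One motivation given in \cite{A2} is the hope of carrying the four-dimensional theory of $Q$-curvature to higher dimensions. That theory uses the integrals above together with the Yamabe constant and the Weyl energy:
$$Y(M,[g])=\inf_{u\neq0}\frac{\int_M\big(\frac{4(n-1)}{n-2}|\nabla u|^2+Ru^2\big)dV_g}{\|u\|^2_{2n/(n-2)}},\qquad
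\mathcal W(M,[g])=\int_M|W|^{\frac n2}dV_g .$$
Its basic estimate is the following. Write $E$ for the trace-free Ricci tensor. In dimension four, $32\pi^2\chi=\int(|W|^2+\frac16R^2-2|E|^2)$. If $Y>0$, a Yamabe metric has $\int R^2\le384\pi^2$. So if $M^4$ is also simply connected, that metric satisfies
\begin{equation}\label{four}
32\pi^2\,b_2(M)+2\int_M|E|^2dV\le\mathcal W(M,[g]).
\end{equation}
Thus conformal data control the part of the curvature that is not conformally invariant. They also leave finitely many intersection forms, hence finitely many homotopy types.

\begin{question}
Let $n\ge5$. Suppose that on a simply connected closed $n$-manifold we bound $Y$ away from zero, and we bound $\mathcal W$ and all global conformal invariants. Does this control the topology, or the $L^{n/2}$ norm of the curvature of some conformal metric?
\end{question}

Our main theorem answers both parts in the negative.

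\begin{theorem}\label{main}
For every $n\ge5$ there are $y>0$ and closed simply connected Riemannian manifolds $(M^n_j,g_j)$ with the following properties.
\begin{enumerate}
\item $Y(M_j,[g_j])\ge y$ for all $j$.
\item $\mathcal W(M_j,[g_j])$ is bounded in $j$, and so is each global conformal invariant.
\item $\dim H_2(M_j;\F_3)\to\infty$.
\item $\inf_{\hat g\in[g_j]}\int_{M_j}|E_{\hat g}|^{n/2}dV_{\hat g}\to\infty$.
\end{enumerate}
If $n\ne6$, we can also arrange that $b_2(M_j)\to\infty$, and that $g_j$ is locally conformally flat outside a copy of $D^2\times S^{n-2}$ whose metric does not depend on $j$.
\end{theorem}

The last sentence is false for $n=6$. There, a version of (\ref{four}) survives:

\begin{theorem}\label{six}
Let $(B,b)$ be a compact connected Riemannian $6$-manifold whose Weyl tensor vanishes near $\partial B$. There is a constant $C=C(B,b)$ with the following property. Let $(M^6,g)$ be closed, connected and oriented, with $Y=Y(M,[g])>0$. Suppose that $M$ contains a conformal copy of $B$, outside which $W=0$. Then
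$$b_3(M)\le C,\qquad b_2(M)\le b_1(M)+C,$$
and some $\hat g\in[g]$ satisfies $\int_M|Rm_{\hat g}|^3dV_{\hat g}\le C\,(1+b_1(M))^{3/2}\,Y^{-3/2}$.
\end{theorem}

Two earlier results are closest to ours. The first is from \cite{Gu}.

\begin{theorem}[Gursky]
A closed locally conformally flat manifold of dimension $4$ or $6$ with non-negative scalar curvature has $\chi\le2$.
\end{theorem}

The second, from \cite{CQY}, rests on the $L^2$ curvature bound recalled above, as does the sphere theorem of \cite{CGY}.

\begin{theorem}[Chang--Qing--Yang]\label{cqy}
Given $\Lambda,a>0$, the closed Bach-flat $4$-manifolds with $Y>0$, $\mathcal W\le\Lambda$ and total $Q$-curvature at least $a$ fall into finitely many diffeomorphism types.
\end{theorem}

Our metrics are not claimed to satisfy any Euler--Lagrange equation. We disprove the higher-dimensional form of (\ref{four}); we do not decide whether Theorem \ref{cqy} has an analogue for obstruction-flat metrics. For other work on the pair $(Y,\mathcal W)$ see \cite{ABKS}, and for global conformal invariants in dimension six see \cite{Ca}.

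Several of our tools are borrowed. The products $\HH^k\times S^{n-k}$ are the standard models in the theory of Schoen and Yau \cite{SY}, and the gluing in Section 3 is a form of Klein--Maskit combination \cite{Ma}. The isoperimetric argument in Section 4.3 is that of Coulhon and Saloff-Coste \cite{CS}, combined with Kanai's discretization \cite{Ka}. The proof of Theorem \ref{six} localizes Gursky's argument, in a scalar-flat gauge like the one Seshadri \cite{Se} used in dimension four.

\section{Conventions and a plan of the proof.}

The letters $c,C$ denote positive constants that do not depend on the position in a sequence of manifolds. We write $L_g=-\frac{4(n-1)}{n-2}\Delta+R$, so that $u^{4/(n-2)}g$ has scalar curvature $u^{-(n+2)/(n-2)}L_gu$. The Schouten tensor is denoted by $A$.

The product $\HH^k\times S^{n-k}$, with curvatures $-1$ and $+1$, is locally conformally flat. Its scalar curvature is
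\begin{equation}\label{R0}
R_0=(n-1)(n-2k).
\end{equation}
We will build large manifolds from this geometry whose fundamental groups can be killed by one or two surgeries of a fixed shape. Theorem \ref{main} is the union of the following two statements.

\begin{proposition}\label{easy}
Theorem \ref{main} holds for $n=5$ and for $n\ge7$.
\end{proposition}

\begin{proposition}\label{hard}
Theorem \ref{main} holds for $n=6$.
\end{proposition}

The range $n\ge7$ is included for completeness: there $R_0>0$ for $k=3$, and hyperbolic $3$-manifolds are available. For $n=5$ we must take $k=2$. We then use triangle groups, whose torsion can act freely on $S^3$.

For $n=6$, Theorem \ref{six} excludes a construction of this kind. We take $k=3$, so that $R_0=0$. On a manifold of volume $V$, shrinking the sphere by an amount $\epsilon$ creates scalar curvature of order $\epsilon$ and Weyl energy of order $\epsilon^3V$. So we can afford only $\epsilon\sim V^{-1/3}$. This suffices for a uniform Yamabe constant if the three-dimensional base satisfies a {\it six}-dimensional isoperimetric inequality at large scales. The main task is to reconcile that requirement with the one on the fundamental group.

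\subsection{Auxiliary Lemmas.}

\begin{lemma}\label{surg}
Let $(X^n,g)$ be oriented, $n\ge5$. Let $T$ be a closed tubular neighborhood of an embedded circle $\gamma$, with $R>0$ on $T$. Then $T$ can be replaced by a copy of $D^2\times S^{n-2}$ with $R>0$, whose metric depends only on $g|_T$. The new manifold $M$ has $\pi_1M=\pi_1X/\langle\!\langle\gamma\rangle\!\rangle$, and $H_2(X)$ injects into $H_2(M)$ for any coefficients.
\end{lemma}

{\it Proof:} The metric is given by the surgery theorem of Gromov and Lawson \cite{GL}, whose construction takes place in an arbitrarily small neighborhood of $\gamma$. The trace of the surgery is homotopy equivalent both to $X\cup e^2$ and to $M\cup e^{n-1}$. Since $n-1\ge4$, the topological claims follow. $\Box$

\begin{lemma}\label{sum}
Let $M$ be a union of compact smooth domains with disjoint interiors. Suppose that on each of them, for every smooth $u$,
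\begin{equation}\label{piece}
\int\Big(\tfrac{4(n-1)}{n-2}|\nabla u|^2+Ru^2\Big)\ge y\,\|u\|^2_{2n/(n-2)},\qquad y>0.
\end{equation}
Then $Y(M,[g])\ge y$. Any compact smooth domain with $R>0$ satisfies (\ref{piece}) for some $y>0$.
\end{lemma}

{\it Proof:} Add the inequalities, and use $\sum a_i^{\theta}\ge(\sum a_i)^{\theta}$ for $\theta=\frac{n-2}{n}$. The second claim is the Sobolev embedding. $\Box$

\begin{lemma}\label{ric}
Let $n\ge5$. Let $\Omega$ be a compact connected smooth domain in a free quotient of $\HH^k\times S^{n-k}$, and suppose $\Omega$ is a union of sphere fibres. Suppose that the holonomy of $\pi_1\Omega$ in $O(k,1)$ fixes no non-zero vector of $\R^{k,1}$. Then there is $c>0$ such that
$$\int_\Omega|E_{\hat g}|^{n/2}dV_{\hat g}\ge c$$
whenever $\hat g$ is conformal to a metric sufficiently $C^2$-close to the product metric $h$.
\end{lemma}

{\it Proof:} Let $\mathcal D_gv$ be the trace-free part of $\nabla^2v+vA$. For $\hat g=v^{-2}g$ we have $vE_{\hat g}=(n-2)\mathcal D_gv$. The $L^{n/2}$ norm of a covariant $2$-tensor is the same for $g$ and for $\hat g$. So by the H\"older and Sobolev inequalities,
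\begin{equation}\label{hol}
\|\mathcal D_gv\|_2\le C\|E_{\hat g}\|_{n/2}\|v\|_{H^2}.
\end{equation}
The divergence of $\mathcal D_hv$ is $\frac{n-1}n\nabla\Delta v$ plus terms of order at most one. Apply Ne\v{c}as's inequality $\|f\|_2\le C(\|\nabla f\|_{H^{-1}}+\|f\|_{H^{-1}})$, from \cite{Ne}, to $f=\Delta v$. This gives
\begin{equation}\label{korn}
\|v\|_{H^2}\le C(\|\mathcal D_hv\|_2+\|v\|_{H^1}).
\end{equation}

Suppose the Lemma fails. By (\ref{hol}) there are positive $v_i$ with $\|v_i\|_{H^2}=1$ and $\mathcal D_hv_i\to0$ in $L^2$. By (\ref{korn}) and Rellich's theorem, a subsequence converges to a non-zero $v\ge0$ with $\mathcal D_hv=0$.

Now $\HH^k\times S^{n-k}$ is a section of the light cone in $\R^{k,1}\oplus\R^{n-k+1}$, and the local solutions of $\mathcal D_hv=0$ are the restrictions of linear functions. The $\R^{k,1}$-component of $v$ is fixed by the holonomy, so it vanishes. Then $v$ is a non-zero linear function on the sphere, which contradicts $v\ge0$. $\Box$

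\section{The simpler case: Proof of Proposition \ref{easy}.}

Put $k=2$ if $n=5$, and $k=3$ if $n\ge7$. Then $R_0>0$.

\medskip
{\it The neck.} Let $(Z,g_0)$ be the unit sphere $S^5\subset\mathbb C^3$ if $n=5$. If $n\ge7$, let it be the cylinder $\R\times S^{n-1}$, with $S^{n-1}\subset\mathbb C^2\times\R^{n-4}$. Let $z_1,z_2$ be the first two complex coordinates, and put
$$d_i=(1-|z_i|^2)^{1/2},\qquad u_i=d_i^{-(n-2)/2}.$$
The metric $d_1^{-2}g_0$ on $\{d_1>0\}$ is that of $\HH^k\times S^{n-k}$. In this identification $d_1=1/\cosh\varrho$, where $\varrho$ is the distance to a point of $\HH^2$ or to a geodesic of $\HH^3$. The angle about that point or geodesic is $\arg z_1$. In particular $L_{g_0}u_i=R_0d_i^{-(n+2)/2}$.

Let $\zeta\ge0$ be smooth, zero on $[0,1]$ and one on $[2,\infty)$. On $\{d_1d_2>0\}$ define
$$u=\zeta(d_2/\tau)\,u_1+\zeta(d_1/\tau)\,u_2 .$$
Since $d_1^2+d_2^2\ge1$, for small $\tau$ we have $u>0$, and $u=u_i$ where $d_i\le\tau$. Where $\tau\le d_i\le2\tau$,
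$$L_{g_0}u\ge R_0(2\tau)^{-(n+2)/2}-C\tau^{-2}.$$
Elsewhere $u$ is $u_1$, $u_2$ or $u_1+u_2$. So we may fix $\tau$ such that $g_Z=u^{4/(n-2)}g_0$ has positive scalar curvature. This metric is invariant under the exchange $\iota$ of $z_1$ and $z_2$. Define $\varrho_0$ by $\cosh\varrho_0=2/\tau$.

\medskip
{\it The block.}

\begin{lemma}\label{block}
There are a cocompact lattice $\Lambda\subset\operatorname{Isom}^+(\HH^k)$, a homomorphism $\rho:\Lambda\to SO(n-k+1)$ and elements $x_1,x_2\in\Lambda$ such that:
\begin{enumerate}
\item $\Lambda$ acts freely on $\HH^k\times S^{n-k}$, and $H_2(\Lambda;\mathbb Q)\ne0$.
\item Each of $x_1,x_2$ normally generates $\Lambda$.
\item $x_1,x_2$ generate the groups of two cone points $(k=2)$ or two closed geodesics $(k=3)$ of $\HH^k/\Lambda$, whose closed $\varrho_0$-neighborhoods are embedded and disjoint.
\item $\rho(x_a)$ rotates some $2$-plane through the rotation angle $\theta_a$ of $x_a$.
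\end{enumerate}
\end{lemma}

{\it Proof:} For $k=2$ take the triangle group
$$\Lambda=\langle x_1,x_2,x_3\mid x_a^{p_a}=x_1x_2x_3=1\rangle,\qquad(p_1,p_2,p_3)=(2m-1,2m,2m+1).$$
The orders are pairwise coprime, which gives (2). Claim (3) holds for large $m$. The quotient $\HH^2/\Lambda$ is a sphere, so $H_2(\Lambda;\mathbb Q)=\mathbb Q$.

Put $\theta_a=2\pi/p_a$. Products of two elements of $SU(2)$ with eigenvalue angles $\theta_1$ and $\theta_2$ attain every angle in $[|\theta_1-\theta_2|,\theta_1+\theta_2]$, and this interval contains $\theta_3$. So there is $\rho:\Lambda\to SU(2)\subset SO(4)$ for which $\rho(x_a)$ has eigenvalues $e^{\pm i\theta_a}$. It is injective on finite subgroups, and $SU(2)$ acts freely on $S^3$. This gives (1) and (4).

For $k=3$ take a hyperbolic link in $S^3$ with two unknotted components and linking number one, for instance the two-bridge link $b(14,3)$ (see \cite{Me}). Let $\mu_a,\ell_a$ be the meridians and longitudes. Fill along $p\mu_1+q\ell_1$ and $q\mu_2+p\ell_2$, with $p,q$ large and coprime. By Thurston's Dehn filling theorem \cite{Th} the result is hyperbolic, and its cores $x_1,x_2$ are geodesics with arbitrarily wide disjoint tubes.

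The two filling relations agree in homology, so $H_1=\Z$ and $H_2=\Z$. Killing $x_1$ kills $\mu_1$ and $\ell_1$. Killing $\mu_1$ in the link group leaves the group $\Z$ of the second component, and $\ell_1$ generates it. The same holds for $x_2$, which gives (2). In particular we may orient $x_1,x_2$ to represent the same generator of $H_1$. Let $\rho$ send that generator to $(e^{i\theta_1},e^{i\theta_2},\mathrm{id})$, acting on $\mathbb C^2\times\R^{n-6}$. $\Box$

\medskip
{\it The chain.} Let $N=(\HH^k\times S^{n-k})/\Lambda$, and let $N_1,N_2\subset N$ lie over the two open neighborhoods in (3). We identify
$$N_a=\{d_1>\tau/2\}/\langle x_a\rangle,$$
taking for $z_2$ a coordinate on the plane in (4). Then $x_a$ is an isometry of $g_0$ that multiplies both $z_1$ and $z_2$ by $e^{i\theta_a}$. So it preserves $g_Z$ and commutes with $\iota$.

Take $j\ge2$ copies of $N$. We join the $i$-th to the $(i+1)$-st as follows, with $a=1$ for odd $i$ and $a=2$ for even $i$. In both copies, delete the subset $\{d_2\le\tau/2\}$ of $N_a$. Identify what remains of the two copies of $N_a$ by $\iota$, and give this neck the metric $g_Z$. Near its two ends $g_Z$ agrees with the product metrics of the two copies. We obtain a closed, orientable, locally conformally flat manifold $X_j$ with $R>0$.

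The deleted sets are tubes about submanifolds of codimension at least four. So by van Kampen's theorem
$$\pi_1X_j=\Lambda*_{\langle x_1\rangle}\Lambda*_{\langle x_2\rangle}\Lambda*_{\langle x_1\rangle}\cdots\qquad(j\text{ factors}).$$
By (2) and induction along the chain, this group is normally generated by the element $x_2$ of the first factor. Cyclic groups have no rational $H_2$. The Mayer--Vietoris sequence therefore gives $b_2(X_j)\ge b_2(\pi_1X_j)\ge j$.

Apply Lemma \ref{surg} to a fixed circle representing $x_2$ in the unused set $N_2$ of the first copy. The result $(M_j,g_j)$ is simply connected, and $b_2(M_j)\ge j$. It is a union of compact pieces with $R>0$, of finitely many isometry types. So $Y(M_j,[g_j])\ge y$ by Lemma \ref{sum}.

The Weyl tensor is supported in the fixed piece $D^2\times S^{n-2}$, so $\mathcal W$ is constant in $j$. All blocks, necks and their common boundaries have Euler characteristic zero, so $\chi(X_j)=0$. By (\ref{DS}), every global conformal invariant vanishes on $X_j$. Its value on $M_j$ is thus independent of $j$.

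Finally, $M_j$ contains $j$ disjoint copies of $\Omega=N\setminus(N_1\cup N_2)$, and $\pi_1\Omega$ maps onto $\Lambda$. Lemma \ref{ric} gives the fourth claim of Theorem \ref{main}. $\Box$

\section{The critical case: Proof of Proposition \ref{hard}.}

\subsection{A tower of hyperbolic orbifolds.}

Let $\phi=\frac{1+\sqrt5}2$ and $\OO=\Z[\phi]$, and write $x\mapsto\bar x$ for conjugation. Put $\lambda=\phi^2$. We will use the identities
\begin{equation}\label{gold}
\phi+\bar\phi=1,\quad\phi\bar\phi=-1,\quad\lambda\bar\lambda=1,\quad\lambda-1=\phi,\quad\lambda^2=3\lambda-1 .
\end{equation}
Embed $\OO$ as a lattice in $\R^2$ by $x\mapsto(x,\bar x)$. Multiplication by $\lambda$ extends to a linear Anosov map, and conjugation extends to a reflection. On $\R^2\times\R$ define
$$\alpha(z,t)=(\lambda z,\,t+1),\qquad\sigma(z,t)=(\bar z,\,-t).$$
These generate an infinite dihedral group $D$. Together with translations in $z$, they give groups
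$$G_r=3^r\OO\rtimes D,\qquad r\ge0,$$
which act properly and cocompactly, preserving orientation.

Give $\R^2$ a cone point of order three at every point of $\OO$, and let $S\to\R^2$ be the universal orbifold cover. Thus $S$ is a plane. Let $\Gamma_r$ be the group of all lifts to $S\times\R$ of elements of $G_r$. We have an exact sequence
$$1\to K\to\Gamma_r\to G_r\to1,$$
where $K$ does not depend on $r$. We call the lines of $S\times\R$ that lie over $\OO\times\R$ {\it vertical axes}. The group $K$ is generated by the rotations of order three about them.

Near a branch point the cover is $w\mapsto w^3$, and the lifts of a reflection are the maps $w\mapsto\omega\bar w$ with $\omega^3=1$. We record two consequences.
\begin{enumerate}
\item[(a)] A lift of a reflection which fixes a branch point is an involution, and it inverts the rotation about that point.
\item[(b)] Its fixed set in $S$ is a covering of the fixed line in $\R^2$, because three is odd. In particular it maps onto that line.
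\end{enumerate}

Fix a vertical axis over $\{0\}\times\R$, with rotation $\xi$. Choose lifts $s_0$ of $\sigma$ and $s_1$ of $\alpha\sigma$ which preserve this axis. They belong to every $\Gamma_r$. By (a), the stabilizer of the axis is
$$\Xi=\langle\xi\rangle\rtimes(\langle s_0\rangle*\langle s_1\rangle).$$

\begin{lemma}\label{rep}
There is a homomorphism $\rho:\Gamma_1\to S_3\subset SO(3)$ with torsion-free kernel. Moreover $\Gamma_1$ acts properly and cocompactly on $\HH^3$ by orientation-preserving isometries.
\end{lemma}

{\it Proof:} The lifts of the translations by $\OO$ form the group $\Phi=\langle a,b\mid[a,b]^3\rangle$ of a torus with one cone point. Let $\Phi_0$ be the characteristic subgroup generated by all cubes. Then $\Phi/\Phi_0$ is the Heisenberg group of order $27$. Its center is generated by the image of any rotation about a vertical axis. The preimage of the center consists of the lifts of $3\OO$. It follows that $\Gamma_1=\Phi_0\rtimes\Xi$.

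Define $\rho$ to kill $\Phi_0$, to send $\xi$ to a $3$-cycle, and to send $s_0,s_1$ to the same transposition. A non-trivial element of $\Gamma_1$ with a fixed point is either a rotation about a vertical axis or reverses $t$. Its image is a $3$-cycle in the first case and a transposition in the second. So $\ker\rho=\Phi_0\rtimes\langle s_1s_0\rangle$ acts freely on $S\times\R$.

The quotient is the mapping torus of a homeomorphism of the closed surface $S/\Phi_0$. This homeomorphism lifts an Anosov map through a branched cover, so it is pseudo-Anosov. By Thurston's theorem \cite{Ot}, the mapping torus is hyperbolic. By Mostow rigidity, the action of $\ker\rho$ on $\HH^3$ extends to its finite extension $\Gamma_1$. The extension preserves orientation, since $\Gamma_1$ acts trivially on $H_3(\ker\rho)$. $\Box$

\medskip
Let $\Gamma_1$ act on $SO(3)$ by left multiplication through $\rho$. For $r\ge1$ we obtain closed oriented manifolds
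$$X_r=(\HH^3\times SO(3))/\Gamma_r ,$$
and $X_r$ covers $X_1$ with degree $9^{r-1}$. Give $SO(3)$ its metric $g_S$ of curvature $1$. The product metric $h_0=g_{\HH}+g_S$ on $X_r$ is scalar-flat and locally conformally flat.

\subsection{The fundamental group and the homology.}

The following Lemma is the reason for our choice of $\lambda$ and of the prime three.

\begin{lemma}\label{axes}
Let $r\ge1$. Every vertical axis is reversed by a $\Gamma_r$-conjugate of $s_0$ or of $s_1$.
\end{lemma}

{\it Proof:} The prime $3$ is inert in $\OO$, so $(\OO/3^r)^\times$ has order $8\cdot9^{r-1}$. The norm maps this group onto $(\Z/3^r)^\times$, because its image contains the squares and $-1$. So the elements of norm one form a group of order $4\cdot3^{r-1}$.

By (\ref{gold}), $\lambda$ has order $4$ modulo $3$, and $\lambda^4\equiv1-6\lambda\not\equiv1$ modulo $9$. Hence $\lambda$ has order $4\cdot3^{r-1}$ modulo $3^r$, and it generates the norm-one group.

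Let the given axis lie over $x\in\OO$. We may assume $x\neq0$. Write $x=3^ex'$ with $x'$ prime to $3$. Applying the above to $x'/\bar x'$, we find $m$ with
$$v:=x-\lambda^m\bar x\in3^r\OO .$$
Thus $\beta(z,t)=(\lambda^m\bar z+v,\;m-t)$ belongs to $G_r$ and fixes $(x,m/2)$. Since $\lambda^m\bar v=-v$,
$$\phi v-\lambda^m\,\overline{\phi v}=(\phi+\bar\phi)v=v .$$
So $\beta$ is the conjugate of $\alpha^m\sigma$ by the translation $\phi v\in3^r\OO$. In $D$, the element $\alpha^m\sigma$ is conjugate to $\sigma$ or to $\alpha\sigma$.

Therefore $\beta$ has a lift which is $\Gamma_r$-conjugate to $s_0$ or $s_1$. By (b), this lift fixes a point on some vertical axis over $x$, and so reverses that axis. Finally, $K\subset\Gamma_r$ permutes the axes over $x$ transitively. $\Box$

\medskip
The group $\pi_1X_r$ consists of the pairs $(\gamma,q)\in\Gamma_r\times SU(2)$ with $q$ lying over $\rho(\gamma)$. Fix such lifts $\tilde s_0,\tilde s_1$ of $s_0,s_1$.

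\begin{lemma}\label{top}
For every $r\ge1$, the elements $\tilde s_0,\tilde s_1$ normally generate $\pi_1X_r$, and $\dim H_2(X_r;\F_3)\ge r$.
\end{lemma}

{\it Proof:} Since $\tilde s_0^{\,2}=(1,-1)$, for the first claim it suffices to consider $\Gamma_r$. By Lemma \ref{axes} and (a), each rotation about a vertical axis is inverted by a conjugate of $s_0$ or $s_1$. It has order three, so it dies when $s_0,s_1$ are killed. Thus $K$ dies. What is left is $G_r/\langle\!\langle D\rangle\!\rangle$, a quotient of $\OO/(\lambda-1)\OO$. This is trivial, because $\lambda-1$ is a unit.

For the second claim we use coefficients $\F_3$. Since $H^1(SO(3))=H^2(SO(3))=0$, we have $H^2(X_r)\cong H^2(\Gamma_r)$. Let $\mathcal A\subset S\times\R$ be the union of the vertical axes. In equivariant cohomology there is an exact sequence
$$H^2(\Gamma_r)\to H^2_{\Gamma_r}(\mathcal A)\to H^3_{\Gamma_r}(S\times\R,\mathcal A).$$
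Off $\mathcal A$ the stabilizers have order at most two. So the last group is the top cohomology of the closed connected $3$-manifold $\R^3/G_r$ relative to a graph, and it has dimension one.

The middle group is the sum of the groups $H^2$ of the stabilizers of the axes, one for each $\Gamma_r$-orbit. By Lemma \ref{axes}, each stabilizer acts on its axis as an infinite dihedral group, and so is $S_3*_{\Z/3}S_3$. Since $H^1(S_3)=0$, the Mayer--Vietoris sequence embeds $H^1(\Z/3)=\F_3$ in its $H^2$. The orbits of axes correspond to the $D$-orbits in $\OO/3^r\OO$. There are at least $r+1$ of these, because $D$ preserves divisibility by powers of $3$. $\Box$

\subsection{The Sobolev inequality.}

Put $\epsilon_r=9^{-r/3}$, so that $\operatorname{vol}(X_r)$ is a constant multiple of $\epsilon_r^{-3}$.

\begin{lemma}\label{sob}
There is $C$ such that for all $r\ge1$ and all smooth $u$ on $(X_r,h_0)$,
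\begin{equation}\label{S}
\|u\|_3^2\le C\int_{X_r}\big(|\nabla u|^2+\epsilon_ru^2\big).
\end{equation}
\end{lemma}

{\it Proof:} Fix a finite symmetric generating set $\Sigma$ of $\Gamma_1$. Dividing $z$ by $3$, we identify $G_1$ with $\OO\rtimes D$, and $V=\Gamma_1/\Gamma_r$ with $\OO/3^{r-1}\OO$. The action on $V$ is the affine one.

{\it Step 1: the translation by $x\in\OO$ has word length at most $C\log(2+|x|+|\bar x|)$ in $G_1$.}

Suppose $|x|,|\bar x|\le\lambda^m$. Subtracting bounded integer multiples of $\lambda^m,\dots,\lambda,1$ in turn, we make $x$ bounded. This changes $\bar x$ by a bounded amount, because $\bar\lambda=\lambda^{-1}$. Subtracting bounded multiples of $\lambda^{-m},\dots,\lambda^{-1}$ then makes $\bar x$ bounded and keeps $x$ bounded. So, up to an element of a fixed finite set, $x=\sum_{|i|\le m}e_i\lambda^i$ with bounded integers $e_i$. Conjugation by $\alpha$ multiplies translations by $\lambda$. Horner's rule therefore writes this sum as a word of length $O(m)$.

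{\it Step 2: an isoperimetric inequality.}

For $F\subset V$ put $|\partial F|=\sum_{s\in\Sigma}|sF\setminus F|$. A word $w$ of length $l$ satisfies $|wF\setminus F|\le l\,|\partial F|$. Suppose $0<|F|\le|V|/2$, and let $m=\lceil\sqrt{2|F|}\,\rceil\le3^{r-1}$. The $m^2$ translations $x=a+b\phi$ with $0\le a,b<m$ are distinct in $V$. So the average of $|(F+x)\cap F|$ over them is at most $|F|^2/m^2\le|F|/2$. One of them thus moves at least half of $F$ out of $F$. By Step 1,
$$|\partial F|\ge\frac{c\,|F|}{\log(2|F|)}\ge c'\,|F|^{5/6}.$$

{\it Step 3: the discrete inequality.}

Write $\|\nabla f\|_p^p=\sum_{s,v}|f(sv)-f(v)|^p$. Let $f\ge0$ be supported on at most half of $V$. Step 2 and the coarea formula give $\|f\|_{6/5}\le C\|\nabla f\|_1$. Applying this to $f^{5/2}$ and using the Cauchy--Schwarz inequality, we get $\|f\|_3\le C\|\nabla f\|_2$.

For a general $f$ with median $\mu$, apply this to $(f-\mu)_\pm$, and note that $\mu^2|V|\le2\|f\|_2^2$. The result is
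\begin{equation}\label{disc}
\|f\|_3^2\le C\big(\|\nabla f\|_2^2+|V|^{-1/3}\|f\|_2^2\big).
\end{equation}

{\it Step 4: passage to $X_r$.}

Choose sets $U\subset U'$ of the form (ball)$\,\times SO(3)$, such that the $\Gamma_1$-translates of $U$ cover $\HH^3\times SO(3)$ and $sU\subset U'$ for all $s\in\Sigma$. For each $v=\gamma\Gamma_r\in V$ put $U_v=\gamma^{-1}U$ and $U'_v=\gamma^{-1}U'$. The $U_v$ cover $X_r$. The map $\bigsqcup_vU'_v\to X_r$ is the pull-back of $U'\to X_1$, so its multiplicity is bounded independently of $r$.

Let $f(v)$ be the mean of $u$ over $U_v$. The Sobolev--Poincar\'e inequality on the fixed six-dimensional domain $U'$ gives
$$\|u-f(v)\|_{L^3(U_v)}+\sum_{s\in\Sigma}|f(sv)-f(v)|\le C\|\nabla u\|_{L^2(U'_v)}.$$
Summing over $v$, we find $\|u\|_3\le C(\|f\|_3+\|\nabla u\|_2)$ and $\|\nabla f\|_2\le C\|\nabla u\|_2$. Also $\|f\|_2\le C\|u\|_2$. Now (\ref{S}) follows from (\ref{disc}). $\Box$

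\subsection{The metrics.}

Consider on $X_r$ the metric
$$h_\epsilon=g_{\HH}+(1+\epsilon)^{-1}g_S .$$
Its scalar curvature is $6\epsilon$, and $|W|\le C\epsilon$. So $\mathcal W(X_r,[h_{\epsilon_r}])$ is bounded.

\begin{lemma}\label{inv}
Every global conformal invariant is bounded on the sequence $(X_r,h_{\epsilon_r})$.
\end{lemma}

{\it Proof:} On a product of two three-dimensional space forms with curvatures $\kappa_1,\kappa_2$, the curvature tensor is parallel. So $P$ is a symmetric homogeneous cubic in $\kappa_1,\kappa_2$:
$$P=a(\kappa_1+\kappa_2)^3+b\,\kappa_1\kappa_2(\kappa_1+\kappa_2).$$
Thus $P(h_\epsilon)=a\epsilon^3-b\,\epsilon(1+\epsilon)$.

The gradient of $\int P$ with respect to the metric is a natural tensor, and it is conformally covariant. It vanishes on flat metrics, hence on $h_0$. Differentiating $\int_{X_1}P(h_\epsilon)\,dV$ at $\epsilon=0$ therefore gives $b=0$. So $P(h_{\epsilon_r})=a\epsilon_r^3$, and its integral over $X_r$ is bounded. $\Box$

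\medskip
It remains to kill $\tilde s_0$ and $\tilde s_1$. Since $6\epsilon_r\to0$, we first create a fixed amount of scalar curvature near them.

Represent $\tilde s_0,\tilde s_1$ by disjoint embedded circles in $X_1$. Let $T_0\Subset T$ be two thin closed tubular neighborhoods of their union. Because $\tilde s_0,\tilde s_1\in\pi_1X_r$, the set $T$ lifts isometrically to every $X_r$, with cores representing these two elements. We denote the lifts by $T_0,T$ again. Fix $\psi\in C^\infty_c(\operatorname{int}T)$ with $-\Delta_{h_0}\psi>0$ on $T_0$; a cut-off of $1-\operatorname{dist}^2$ will do. Fix also a cut-off $\eta$, equal to $0$ near $T_0$ and to $1$ outside $T$. For a small $\delta>0$ put
$$g_r=(1+\delta\psi)\big(g_{\HH}+(1+\epsilon_r\eta)^{-1}g_S\big).$$
Outside $T$ this is $h_{\epsilon_r}$. On $T\setminus T_0$ it has $|R|\le C(\delta+\epsilon_r)$. On $T_0$ it is independent of $r$ and has $R>0$.

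Let $X_r^\circ$ be the closure of $X_r\setminus T_0$. On each component of $T$, a function $u$ on $T\setminus T_0$ can be extended across $T_0$ with its Dirichlet integral and its $H^1$ norm increased by at most a fixed factor. (Subtract the mean, extend, and add the mean back.) So (\ref{S}) also holds on $X_r^\circ$, with a constant independent of $r$ and $\delta$. With respect to $g_r$ we have
$$\int_{X_r^\circ}\big(5|\nabla u|^2+Ru^2\big)\ge c\int_{X_r^\circ}\big(|\nabla u|^2+\epsilon_ru^2\big)-C(\delta+\epsilon_r)\int_{T\setminus T_0}u^2 .$$
By (\ref{S}) and H\"older's inequality, the right side is at least
$$\big(c'-C'(\delta+\epsilon_r)\big)\|u\|^2_{L^3(X_r^\circ)},$$
with $c',C'$ independent of $r$ and $\delta$. We fix $\delta<c'/4C'$. Then $X_r^\circ$ satisfies (\ref{piece}) uniformly for large $r$.

Now apply Lemma \ref{surg} to the two components of $T_0$, and call the result $(M_r,g_r)$. The two new pieces have $R>0$ and do not depend on $r$. We check the claims of Theorem \ref{main}.

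By Lemmas \ref{surg} and \ref{top}, $M_r$ is simply connected and $\dim H_2(M_r;\F_3)\ge r$. By Lemma \ref{sum}, $Y(M_r,[g_r])\ge y$. The manifolds $(M_r,g_r)$ and $(X_r,h_{\epsilon_r})$ differ only in regions of bounded volume and bounded geometry. So $\mathcal W$ stays bounded, and by Lemma \ref{inv} so does each global conformal invariant.

For the fourth claim, note that $K$ is an infinite normal subgroup of $\Gamma_1$, and $\Gamma_1$ acts irreducibly on $\R^{3,1}$. So $K$ fixes no non-zero vector, and the same is true of some finite subset of $K$. Hence $(\HH^3\times SO(3))/K$ contains a domain $\Omega$ as in Lemma \ref{ric}. As in Step 4, its $9^{r-1}$ translates $\gamma^{-1}\Omega$ map to $X_r$ by local isometries, with bounded total multiplicity. All but a bounded number of them miss $T$. For large $r$, Lemma \ref{ric} then gives $\int_{M_r}|E_{\hat g}|^3dV_{\hat g}\ge c\,9^r$ for every $\hat g\in[g_r]$.

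This proves Proposition \ref{hard}, and with it Theorem \ref{main}. $\Box$

\section{The estimate that survives: Proof of Theorem \ref{six}.}

In this section all constants depend only on $(B,b)$. Fix connected smooth compact domains $B'\Subset B''\Subset B$, with the support of $W_b$ in the interior of $B'$. Fix a smooth $f\ge0$, $f\not\equiv0$, supported in the interior of $B'$. We may assume that $g=b$ on $B$.

Since $Y>0$, the equation $L_gu=f$ has a positive solution on $M$. Let $\mu=\inf_{B''}u$. From $\int f^2=\int u\,L_bf$ we get $\int_{B'}u\ge c$. The weak Harnack inequality then gives $\mu\ge c$. By the Harnack inequality and interior estimates, $\log(u/\mu)$ is bounded in every $C^m(B')$.

From now on we work with $\hat g=(u/\mu)\,g$. It has bounded geometry on $B'$. Choose a fixed cut-off $0\le\eta\le1$ which equals $1$ outside $B'$ and vanishes near the supports of $f$ and $W_b$. On the support of $\eta$ we have $R=0$ and $W=0$.

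The Weitzenb\"ock term on $3$-forms in dimension six involves only $R$ and $W$, by \cite{Bo}. So each harmonic $3$-form satisfies
$$\int_M|\nabla\omega|^2\le C\int_{B'}|\omega|^2 .$$
Restriction to $B'$ is therefore injective on harmonic $3$-forms. On its image, the $H^1$ norm is bounded by a fixed multiple of the $L^2$ norm. Rellich's theorem gives $b_3(M)\le C$.

On the support of $\eta$, the Schouten tensor $A$ is a trace-free Codazzi tensor. If its eigenvalues are $a_i$, the sectional curvatures of the coordinate planes of an eigenbasis are $a_i+a_j$. The Bochner formula for Codazzi tensors gives
$$\tfrac12\Delta|A|^2=|\nabla A|^2+\tfrac12\sum_{i,j}(a_i+a_j)(a_i-a_j)^2=|\nabla A|^2+6\operatorname{tr}A^3 .$$
On the same set, the Pfaffian is a positive multiple of $\sigma_3(A)=\frac13\operatorname{tr}A^3$. Multiply the last identity by $\eta$ and integrate. Both $\Delta\eta$ and $1-\eta$ are supported in $B'$. So the Chern--Gauss--Bonnet theorem yields, for a universal $c_0>0$,
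$$\Big|\,\chi(M)+c_0\int_M\eta\,|\nabla A|^2\Big|\le C .$$
Since $\chi=2-2b_1+2b_2-b_3$ and $b_3\le C$, we obtain the analogue of (\ref{four}):
$$2b_2(M)+c_0\int_M\eta\,|\nabla A|^2\le2b_1(M)+C .$$

Finally, use $\eta|A|$ as a test function in the Yamabe quotient. Since $R=0$ on its support, we get $Y\|\eta A\|_3^2\le C(1+b_1)$. Outside $B'$ we have $|Rm|\le C|A|$, and on $B'$ the curvature is bounded. As $Y\le Y(S^6)$, the bound on $\int_M|Rm|^3$ follows. $\Box$

\end{document}
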